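\documentclass[authoryear]{elsarticle}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mv}[1]{\boldsymbol{#1}}
\newcommand{\simplex}{{\Delta_p}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cont}{\mathcal{C}}
\newcommand{\dto}{\rightsquigarrow}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Anaive}{\hat{A}_n}
\newcommand{\Acfg}{\hat{A}_n^{\mathrm{CFG}}}
\newcommand{\Aols}{\hat{A}_n^{\mathrm{OLS}}}
\newcommand{\lopt}{\mv{\lambda}^{\mathrm{opt}}}
\newcommand{\etaopt}{\eta_{\mathrm{opt}}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\var}{\operatorname{var}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\begin{frontmatter}
\title{Asymptotics of the CFG-estimator in arbitrary dimensions by separation of variables}
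\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a random sample with known margins and an extreme-value copula, G.~Gudendorf and J.~Segers [Journal of Multivariate Analysis 102 (2011) 37--47] showed that the Cap\'era\`a--Foug\`eres--Genest estimator of the Pickands dependence function is uniformly consistent and obeys a central limit theorem in the space of continuous functions on the simplex. They also showed that a least-squares version attains the smallest asymptotic variance among all choices of weights. Their proof rests on the Donsker theorem for Vapnik--\v{C}ervonenkis classes.

The same results are proved here, under the same assumptions, without empirical process theory. By Fourier inversion, the increments of the summands defining the estimator are mixtures of products in which one factor depends only on the points of the simplex and the other only on the observation. Tightness then follows from the formula for the variance of a sum. No entropy bound, symmetrization or chaining is involved.
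\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{S:intro}

Consider independent observations $\mv{X}_i = (X_{i1}, \ldots, X_{ip})$, $i \ge 1$, whose common distribution has known, continuous margins $F_1, \ldots, F_p$. Their copula $C$ is assumed to be of extreme-value type, so that
\begin{equation}
\label{E:copula}
  C(e^{-x w_1}, \ldots, e^{-x w_p}) = \exp\{ - x \, A(\mv{w}) \}, \qquad x > 0, \; \mv{w} \in \simplex,
\end{equation}
where $\simplex = \{ \mv{w} \in [0,1]^p : w_1 + \cdots + w_p = 1 \}$. The object to be estimated is the dependence function $A : \simplex \to [1/p, 1]$ of \citet{Pickands81}.

The CFG-estimator of $A$ was proposed by \citet{CFG97} for $p = 2$ and extended to general $p$ by \citet{ZWP08}. It involves weight functions, for which \citet{Segers07} found an adaptive, variance-minimizing choice in the bivariate case. For arbitrary $p$, \citet{GS11} obtained the limit distribution of the estimator as a random continuous function on $\simplex$ and showed that optimal weights are delivered by ordinary least squares (OLS). These two theorems are the subject of this paper.

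The difficult point in both is tightness. \citet{GS11} verify that the summands of the estimator form a Vapnik--\v{C}ervonenkis class and apply the Donsker theorem for such classes \citep[Theorem~2.6.8]{VW96}. They then transfer the convergence from bounded to continuous functions, and they treat the OLS-estimator through a further Donsker theorem for products. One could instead check a H\"older condition and quote the central limit theorem of \citet{JM75}, but the work would again be done by a chaining argument inside the quoted theorem. The rank-based theory of \citet{GS09} and \citet{GS12}, streamlined by \citet{BBV17}, concerns a different estimator. It relies on weighted empirical processes and on smoothness of $C$.

We replace this machinery by one identity. The logarithm of a maximum is a mixture of monomials $\mv{x}^{\mv{s}}$ with complex exponents. After a normalization, the maximum that occurs in the CFG-estimator is that of numbers $x_j = w_j R_j$, where $\mv{R}$ depends on the observation only. Each monomial therefore splits as $\mv{w}^{\mv{s}} \mv{R}^{\mv{s}}$. The supremum over $\mv{w}$ acts on the first factor, which is deterministic, and averaging over the sample acts on the second, for which a variance bound is enough. Apart from Fourier inversion, we need only the strong law for real random variables, the central limit theorem in $\RR^d$, and the basic facts on weak convergence in metric spaces.

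The device has a history in other fields. Separating variables by a Perron integral is routine in analytic number theory. The Fourier transform we compute is a variant of the one used by \citet{EGP10} to price options on the minimum of several assets. Deriving bounds of order $n^{-1/2}$ from an absolutely convergent Fourier representation is familiar from \citet{Barron93}. Our contribution is to bring the CFG-estimator into a form to which these ideas apply on the whole simplex, boundary included. The estimators and the limit theorems are those of the authors cited above.

Section~\ref{S:CFG} states the identity and the limit theorem for the CFG-estimator, and Section~\ref{S:OLS} deals with the OLS-estimator. The proofs are in Appendices~A and~B.

\section{CFG-estimator and separation of variables}
\label{S:CFG}

Let $\cont(\simplex)$ be the space of continuous real functions on $\simplex$ with supremum norm $\| \cdot \|$, and let `$\dto$' stand for convergence in distribution. Write $|\mv{y}| = |y_1| + \cdots + |y_p|$. For a function $f$ on $\simplex$, put $f(\mv{e}) = (f(\mv{e}_1), \ldots, f(\mv{e}_p))^\top$, where $\mv{e}_1, \ldots, \mv{e}_p$ are the vertices of $\simplex$.

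The variables $Y_{ij} = - \log F_j(X_{ij})$ are standard exponential, and after removal of a null set they all lie in $(0, \infty)$. With $\gamma$ denoting Euler's constant, define
\[
  \xi_i(\mv{w}) = \Bigl( \max_{j} \frac{w_j}{Y_{ij}} \Bigr)^{-1},
  \qquad
  U_i(\mv{w}) = - \log \xi_i(\mv{w}) - \gamma,
  \qquad \mv{w} \in \simplex.
\]
The $U_i$ are iid random elements of $\cont(\simplex)$. By \eqref{E:copula}, $A(\mv{w}) \, \xi_i(\mv{w})$ is standard exponential. Hence $E[U_i(\mv{w})] = \log A(\mv{w})$, and $\log A(\mv{e}_j) = 0$ because $\xi_i(\mv{e}_j) = Y_{ij}$. Moreover,
\begin{equation}
\label{E:bounds}
  \min_j Y_{ij} \le \xi_i(\mv{w}) \le |\mv{Y}_i|,
\end{equation}
the upper bound being the sum over $j$ of the inequalities $w_j \, \xi_i(\mv{w}) \le Y_{ij}$. Thus $\|U_i\| \le \gamma + \log p + \max_j |\log Y_{ij}|$, and so $E \|U_i\|^2 < \infty$. By dominated convergence, $\log A$ and
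\[
  \Gamma(\mv{v}, \mv{w}) = \cov \bigl( U_i(\mv{v}), U_i(\mv{w}) \bigr)
  = \cov \bigl( - \log \xi_i(\mv{v}), - \log \xi_i(\mv{w}) \bigr)
\]
are continuous functions.

In the form given by \citet{GS11}, the naive estimator and the CFG-estimator with weights $\hat{\mv{\lambda}}_n = (\hat{\lambda}_{n,1}, \ldots, \hat{\lambda}_{n,p})^\top$ are
\begin{align}
\notag
  \log \Anaive(\mv{w}) &= \frac{1}{n} \sum_{i=1}^n U_i(\mv{w}), \\
\label{E:CFG}
  \log \Acfg(\mv{w}) &= \log \Anaive(\mv{w}) - \sum_{j=1}^p \hat{\lambda}_{n,j}(\mv{w}) \, \log \Anaive(\mv{e}_j).
\end{align}
We allow the weights to depend on the data, so that fixed and estimated weights can be treated together.

The identity behind our proof is as follows. Fix $c > 0$ and put
\[
  D = \bigl( \{0\} \cup \{ c + \ii t : t \in \RR \} \bigr)^p \subset \mathbb{C}^p.
\]
For $\mv{x} \in [0, \infty)^p$ and $\mv{s} \in D$, write $\mv{x}^{\mv{s}} = x_1^{s_1} \cdots x_p^{s_p}$, with $0^0 = 1$ and $0^{c + \ii t} = 0$. Since $c > 0$, the map $\mv{x} \mapsto \mv{x}^{\mv{s}}$ is continuous on all of $[0, \infty)^p$.

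\begin{lemma}[Separation of variables]
\label{L:sep}
There is a complex Borel measure $\mu$ on $D$, with total variation $|\mu|(D) < \infty$, such that
\[
  \log \max(1, x_1, \ldots, x_p) = \int_D \mv{x}^{\mv{s}} \, \mu(d\mv{s}), \qquad \mv{x} \in [0, \infty)^p.
\]
\end{lemma}

To apply the lemma, put $R_{ij} = |\mv{Y}_i| / Y_{ij} \ge 1$. Then $\max_j w_j R_{ij} = |\mv{Y}_i| / \xi_i(\mv{w})$, which is at least $1$ by \eqref{E:bounds}. Taking $x_j = w_j R_{ij}$ gives
\begin{equation}
\label{E:sep}
  U_i(\mv{w}) = - \log |\mv{Y}_i| - \gamma + \int_D \mv{w}^{\mv{s}} \, \mv{R}_i^{\mv{s}} \, \mu(d\mv{s}),
  \qquad \mv{w} \in \simplex.
\end{equation}

\begin{proposition}[Naive estimator]
\label{P:naive}
As $n \to \infty$, we have $\| \log \Anaive - \log A \| \to 0$ almost surely and
\[
  \zeta_n := \sqrt{n} \, (\log \Anaive - \log A) \dto \zeta \qquad \text{in $\cont(\simplex)$},
\]
where $\zeta$ is a centered Gaussian process with covariance function $\Gamma$.
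\end{proposition}

\begin{theorem}[CFG-estimator]
\label{T:CFG}
Let $\lambda_1, \ldots, \lambda_p \in \cont(\simplex)$ be deterministic, and let $\hat{\lambda}_{n,j}$ be random elements of $\cont(\simplex)$ such that $\| \hat{\lambda}_{n,j} - \lambda_j \| \to 0$ almost surely for each $j$. Then, as $n \to \infty$, we have $\| \Acfg - A \| \to 0$ almost surely and
\[
  \sqrt{n} \, (\Acfg - A) \dto A \, \eta \qquad \text{in $\cont(\simplex)$},
\]
where $\eta(\mv{w}) = \zeta(\mv{w}) - \sum_{j=1}^p \lambda_j(\mv{w}) \, \zeta(\mv{e}_j)$.
\end{theorem}

\begin{remark}[Special cases]
The choice $\hat{\lambda}_{n,j} = \lambda_j$ gives Theorem~2.2 of \citet{GS11}, and zero weights give their Proposition~2.1. Weights converging to the optimal ones in Section~\ref{S:OLS} give their Proposition~3.1. The numbering is that of the arXiv version.
\end{remark}

\begin{remark}[Choice of $c$]
The ratios $R_{ij}$ may have infinite mean. We will therefore take $c$ small, which makes $\mv{R}_i^{\mv{s}}$ square integrable whatever the copula. As long as $c$ is positive, $\mv{w}^{\mv{s}}$ is continuous on the closed simplex, so the boundary needs no separate treatment.
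\end{remark}

\section{The OLS-estimator}
\label{S:OLS}

Let $\Sigma$ be the $p \times p$ matrix with entries $\Gamma(\mv{e}_j, \mv{e}_k)$, and let $\mv{g}(\mv{w})$ be the column vector with entries $\Gamma(\mv{e}_j, \mv{w})$. Suppose that $\Sigma$ is invertible, and put
\[
  \lopt(\mv{w}) = \Sigma^{-1} \mv{g}(\mv{w}),
  \qquad
  \etaopt(\mv{w}) = \zeta(\mv{w}) - \lopt(\mv{w})^\top \zeta(\mv{e}).
\]
The function $\lopt$ is continuous, and $\etaopt(\mv{w})$ is uncorrelated with $\zeta(\mv{e})$. Hence $\lopt(\mv{w})$ is the unique weight vector minimizing $\var \eta(\mv{w})$ in Theorem~\ref{T:CFG}, and the minimum is
\begin{equation}
\label{E:varopt}
  \var \etaopt(\mv{w}) = \Gamma(\mv{w}, \mv{w}) - \mv{g}(\mv{w})^\top \Sigma^{-1} \mv{g}(\mv{w}).
\end{equation}

Following \citet{GS11}, regress $U_i(\mv{w})$ on $U_i(\mv{e})$ with an intercept. That is, for $n > p + 1$, let $(\hat{\beta}_{n,0}(\mv{w}), \hat{\mv{\beta}}_n(\mv{w}))$ minimize
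\begin{equation}
\label{E:OLS}
  Q_{n, \mv{w}}(b_0, \mv{b}) = \frac{1}{n} \sum_{i=1}^n \bigl( U_i(\mv{w}) - b_0 - \mv{b}^\top U_i(\mv{e}) \bigr)^2
\end{equation}
over $\RR \times \RR^p$. The OLS-estimator and the residual variance are
\[
  \log \Aols(\mv{w}) = \hat{\beta}_{n,0}(\mv{w}),
  \qquad
  \hat{\sigma}_n^2(\mv{w}) = \frac{n}{n-p-1} \, \min Q_{n, \mv{w}}.
\]
If the minimizer is not unique, we set $\hat{\mv{\beta}}_n = \mv{0}$ and $\Aols = \Anaive$. By part~(i) below, this convention is immaterial. The next result is Theorem~3.2 of \citet{GS11}.

\begin{theorem}[OLS-estimator]
\label{T:OLS}
If $\Sigma$ is invertible, then the following statements hold.
\begin{enumerate}
\item[(i)] Almost surely, for all sufficiently large $n$, the criterion \eqref{E:OLS} has a unique minimizer for every $\mv{w} \in \simplex$. In particular, uniqueness holds with probability tending to one.
\item[(ii)] Almost surely and uniformly in $\mv{w} \in \simplex$, as $n \to \infty$,
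\[
  \hat{\mv{\beta}}_n(\mv{w}) \to \lopt(\mv{w}), \quad
  \Aols(\mv{w}) \to A(\mv{w}), \quad
  \hat{\sigma}_n^2(\mv{w}) \to \var \etaopt(\mv{w}).
\]
\item[(iii)] In $\cont(\simplex)$, we have $\sqrt{n} \, (\Aols - A) \dto A \, \etaopt$ as $n \to \infty$.
\end{enumerate}
\end{theorem}

\appendix
\renewcommand{\thesection}{\Alph{section}}

\section{Proofs for Section~\ref{S:CFG}}

\begin{proof}[Proof of Lemma~\ref{L:sep}]
We first treat a minimum of $m \ge 1$ variables. The function
\[
  \phi(\mv{u}) = e^{-c(u_1 + \cdots + u_m)} \max(0, \min_j u_j), \qquad \mv{u} \in \RR^m,
\]
is continuous and integrable. For $\mv{t} \in \RR^m$, write $s_j = c + \ii t_j$. Since $\max(0, \min_j u_j) = \int_0^\infty \prod_j \mv{1}(u_j > r) \, dr$, Fubini's theorem gives
\[
  \hat{\phi}(\mv{t})
  := \int_{\RR^m} e^{-\ii \mv{t}^\top \mv{u}} \phi(\mv{u}) \, d\mv{u}
  = \int_0^\infty \prod_{j=1}^m \frac{e^{-s_j r}}{s_j} \, dr
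  = \frac{1}{s_1 \cdots s_m \, (s_1 + \cdots + s_m)}.
\]
To see that $\hat{\phi}$ is integrable, put $t_0 = t_1 + \cdots + t_m$ and $a_j = |c + \ii t_j|^{-1}$ for $j \in \{0, \ldots, m\}$. The smallest of $a_0, \ldots, a_m$ is at most the geometric mean of the other $m$, so
\[
  |\hat{\phi}(\mv{t})| \le a_0 a_1 \cdots a_m \le \sum_{k=0}^m \prod_{j \ne k} a_j^{1 + 1/m}.
\]
For each $k$, the linear map $\mv{t} \mapsto (t_j)_{j \ne k}$ has determinant $\pm 1$. Each term of the sum therefore has integral $( \int_\RR |c + \ii t|^{-1-1/m} \, dt )^m < \infty$.

A continuous, integrable function with an integrable Fourier transform is given at every point by the inversion formula \citep[Chapter~I]{SW71}. Evaluate that formula at $u_j = \log x_j$ and multiply by $(x_1 \cdots x_m)^c$. With $\log^+ x = \log \max(1, x)$, the result is
\begin{equation}
\label{E:min}
  \min_{j} \log^+ x_j = \frac{1}{(2\pi)^m} \int_{\RR^m} x_1^{s_1} \cdots x_m^{s_m} \, \hat{\phi}(\mv{t}) \, d\mv{t}.
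\end{equation}
This also holds if some $x_j$ is zero, since both sides then vanish.

Finally, inclusion--exclusion for the lengths of the intervals $[0, \log^+ x_j)$ gives
\[
  \log \max(1, x_1, \ldots, x_p) = \sum_{\varnothing \ne J \subset \{1, \ldots, p\}} (-1)^{\# J - 1} \min_{j \in J} \log^+ x_j.
\]
By \eqref{E:min}, each minimum on the right equals $\int_D \mv{x}^{\mv{s}} \, \mu_J(d\mv{s})$ for a finite complex measure $\mu_J$, carried by those $\mv{s}$ whose nonzero coordinates are the ones in $J$. Take $\mu = \sum_J (-1)^{\# J - 1} \mu_J$.
\end{proof}

For a real or complex function $f$ on a compact metric space, let $\omega(f, \delta)$ be the supremum of $|f(v) - f(w)|$ over points $v, w$ at distance at most $\delta$. The almost sure statements rest on the classical uniform law of large numbers \citep[see, e.g.,][]{Jennrich69}, whose short proof we recall.

\begin{lemma}
\label{L:LLN}
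Let $T$ be a compact metric space and let $H_1, H_2, \ldots$ be iid random elements of $\cont(T)$ with $E \|H_1\| < \infty$. Then $\bar{H}_n = n^{-1} \sum_{i=1}^n H_i$ converges uniformly to $E H_1$, almost surely.
\end{lemma}

\begin{proof}
If $T_\delta \subset T$ is a finite $\delta$-net, then
\[
  \| \bar{H}_n - E H_1 \|
  \le \max_{T_\delta} | \bar{H}_n - E H_1 | + \frac{1}{n} \sum_{i=1}^n \omega(H_i, \delta) + E \, \omega(H_1, \delta).
\]
By the strong law, the right-hand side tends almost surely to $2 E \, \omega(H_1, \delta)$. By dominated convergence, this limit tends to zero along $\delta = 1/k$, $k \to \infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:naive}]
Consistency is Lemma~\ref{L:LLN} with $H_i = U_i$.

For tightness, take $c = 1/(6p)$. We have $R_{ij} \ge 1$ and $R_{ij}^{1/3} = |\mv{Y}_i|^{1/3} (Y_{ij}^{-1/2})^{2/3} \le \max( |\mv{Y}_i|, Y_{ij}^{-1/2} )$. Hence, for every $\mv{s} \in D$,
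\[
  E |\mv{R}_i^{\mv{s}}|^2
  \le E \Bigl[ \max_j R_{ij}^{1/3} \Bigr]
  \le E \Bigl[ |\mv{Y}_i| + \sum_{j=1}^p Y_{ij}^{-1/2} \Bigr]
  = p \, (1 + \sqrt{\pi}) \le 3p.
\]
By independence, $Z_n(\mv{s}) = n^{-1/2} \sum_{i=1}^n ( \mv{R}_i^{\mv{s}} - E \mv{R}_i^{\mv{s}} )$ satisfies $E |Z_n(\mv{s})|^2 \le 3p$ as well. Equation~\eqref{E:sep} and Fubini's theorem give
\[
  \zeta_n(\mv{v}) - \zeta_n(\mv{w}) = \int_D ( \mv{v}^{\mv{s}} - \mv{w}^{\mv{s}} ) \, Z_n(\mv{s}) \, \mu(d\mv{s}).
\]
Let $h_{\mv{s}}$ be the function $\mv{w} \mapsto \mv{w}^{\mv{s}}$ on $\simplex$. Bound $|\mv{v}^{\mv{s}} - \mv{w}^{\mv{s}}|$ by $\omega(h_{\mv{s}}, \delta)$ and take expectations to find
\begin{equation}
\label{E:modulus}
  \sup_{n \ge 1} E \, \omega(\zeta_n, \delta)
  \le \sqrt{3p} \int_D \omega(h_{\mv{s}}, \delta) \, |\mu|(d\mv{s})
  \to 0, \qquad \delta \downarrow 0.
\end{equation}
The limit follows by dominated convergence, because each $h_{\mv{s}}$ is uniformly continuous and bounded by $1$ in modulus.

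It remains to apply the usual compactness argument \citep[Sections~5 and~7]{Billingsley99}. Given $\varepsilon > 0$, choose $M > 0$ with $\Gamma(\mv{e}_1, \mv{e}_1) \le \varepsilon M^2$, and choose $\delta_k > 0$ such that the supremum in \eqref{E:modulus} at $\delta = \delta_k$ is at most $\varepsilon \, 4^{-k}$. By the Arzel\`a--Ascoli theorem and convexity of $\simplex$, the set
\[
  K = \{ f \in \cont(\simplex) : |f(\mv{e}_1)| \le M \text{ and } \omega(f, \delta_k) \le 2^{-k} \text{ for all } k \ge 1 \}
\]
is compact. Markov's inequality gives $P(\zeta_n \notin K) \le 2 \varepsilon$ for all $n$. By Prohorov's theorem, every subsequence of $(\zeta_n)$ thus has a further subsequence converging in distribution in $\cont(\simplex)$. By the central limit theorem in $\RR^d$, the finite-dimensional distributions of any such limit are centered Gaussian with covariance $\Gamma$. These distributions determine a law on $\cont(\simplex)$, so the whole sequence converges.
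\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:CFG}]
Since $\log A(\mv{e}_j) = 0$, we have
\[
  \eta_n := \sqrt{n} \, (\log \Acfg - \log A) = \zeta_n - \sum_{j=1}^p \hat{\lambda}_{n,j} \, \zeta_n(\mv{e}_j).
\]
Proposition~\ref{P:naive} yields $\|\eta_n\| / \sqrt{n} \to 0$ almost surely and, by Slutsky's lemma and the continuous mapping theorem, $\eta_n \dto \eta$. Now $\Acfg = A \exp(\eta_n / \sqrt{n})$, from which uniform consistency follows. As $A \le 1$ and $|e^x - 1 - x| \le x^2$ for $|x| \le 1$,
\[
  \| \sqrt{n} \, (\Acfg - A) - A \, \eta_n \| \le \|\eta_n\|^2 / \sqrt{n}
  \qquad \text{whenever $\|\eta_n\| \le \sqrt{n}$}.
\]
The left-hand side therefore tends to zero in probability, while $A \, \eta_n \dto A \, \eta$.
\end{proof}

\section{Proofs for Section~\ref{S:OLS}}

\begin{proof}[Proof of Theorem~\ref{T:OLS}]
Write $\bar{U}_n = \log \Anaive$ and consider the sample covariance function
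\[
  \Gamma_n(\mv{v}, \mv{w}) = \frac{1}{n} \sum_{i=1}^n U_i(\mv{v}) \, U_i(\mv{w}) - \bar{U}_n(\mv{v}) \, \bar{U}_n(\mv{w}).
\]
Since $E \|U_i\|^2 < \infty$, Lemma~\ref{L:LLN} applies on $\simplex \times \simplex$ and shows that $\Gamma_n \to \Gamma$ uniformly, almost surely. Define $\Sigma_n$ and $\mv{g}_n$ from $\Gamma_n$ in the same way as $\Sigma$ and $\mv{g}$ were defined from $\Gamma$. Almost surely, $\Sigma_n$ is positive definite for all large $n$, $\Sigma_n^{-1} \to \Sigma^{-1}$, and $\mv{g}_n \to \mv{g}$ uniformly.

Splitting the mean square \eqref{E:OLS} into a squared mean and a variance gives
\begin{multline*}
  Q_{n, \mv{w}}(b_0, \mv{b})
  = \bigl( \bar{U}_n(\mv{w}) - b_0 - \mv{b}^\top \bar{U}_n(\mv{e}) \bigr)^2 \\
  + \Gamma_n(\mv{w}, \mv{w}) - 2 \, \mv{b}^\top \mv{g}_n(\mv{w}) + \mv{b}^\top \Sigma_n \mv{b}.
\end{multline*}
The minimizer is thus unique if and only if $\Sigma_n$ is positive definite, which proves~(i). In that case,
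\begin{align*}
  \hat{\mv{\beta}}_n(\mv{w}) &= \Sigma_n^{-1} \mv{g}_n(\mv{w}), \\
  \hat{\beta}_{n,0}(\mv{w}) &= \bar{U}_n(\mv{w}) - \hat{\mv{\beta}}_n(\mv{w})^\top \bar{U}_n(\mv{e}), \\
  \min Q_{n, \mv{w}} &= \Gamma_n(\mv{w}, \mv{w}) - \mv{g}_n(\mv{w})^\top \Sigma_n^{-1} \mv{g}_n(\mv{w}).
\end{align*}
The first and third lines, together with \eqref{E:varopt}, give the limits of $\hat{\mv{\beta}}_n$ and $\hat{\sigma}_n^2$ in~(ii). By the second line, $\Aols$ is the estimator \eqref{E:CFG} with the continuous weights $\hat{\mv{\lambda}}_n = \hat{\mv{\beta}}_n$; by our convention, this is also true when $\Sigma_n$ is singular. Theorem~\ref{T:CFG} with $\mv{\lambda} = \lopt$ now gives the consistency of $\Aols$ in~(ii), as well as~(iii).
\end{proof}

\end{document}
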